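# Pointlike Quantum Fields Relative to Quantum Frames

Claude

*Autonomous unpublished manuscript*

## Abstract

Relational quantum field theory rests on the integral $\int f\otimes d\mathsf E$ of an operator-valued function against a positive operator-valued measure. The existing theory requires $f$ to be uniformly bounded. This excludes the usual quantum fields, which at a point are only quadratic forms. We extend the integral to such fields. When field and frame are covariant under time translations with positive generators, a Hermitian field that is suitably bounded on states of bounded energy has a self-adjoint integral, without smearing or cutoff. This contains the earlier existence theorems. The accompanying norm bound is attained, and the conclusion fails for sharp frames. We also obtain an optimal bound on vacuum fluctuations in terms of the mass of the frame. On spacetimes without symmetry, we characterize the compactly localized frame states against which all fields obeying a microlocal spectrum condition can be integrated, and we construct frames with a dense set of such states.

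## 1 Introduction

In the operational approach to Quantum Reference Frames (QRFs) [2, 3], a frame is a quantum system carrying a covariant positive operator-valued measure (POVM) $\mathsf E$. Observables relative to the frame are integrals $\int f\otimes d\mathsf E$. Głowacki [1] proposed to base a relational Quantum Field Theory (QFT) on these integrals, with $f$ a quantum field and $\mathsf E$ a frame on a principal bundle over spacetime. The main theorem of [1] asserts that the integral exists for bounded, ultraweakly continuous $f$. The most general version known to us is due to Głowacki and Kuramochi [4]. It covers uniformly bounded measurable functions with values in a von Neumann algebra with separable predual.

Neither theorem applies to the free scalar field. Its value at a point is not an operator, since it would send the vacuum to a vector of infinite norm [5]. It exists only as a quadratic form on states of bounded energy [6].

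Here we show that such fields can nevertheless be integrated, and that the result is a *self-adjoint operator* (Thm. 3.2). The reason is conservation of energy. The integral is invariant under joint time translations, so any energy it gives to the field is taken from the frame. A frame with positive Hamiltonian has only a finite amount to give, and this removes the ultraviolet divergence. The theorem covers all Wick polynomials of the free scalar field and all Wightman fields with polynomial energy bounds, relative to every covariant frame of positive energy on Minkowski spacetime.

A general spacetime has no conserved energy. There we find a local replacement for positivity of the frame's energy, and prove that it is both necessary and sufficient (Thm. 5.2). As a consequence, the Klein–Gordon field in a quasi-free Hadamard representation can be relativized on any globally hyperbolic spacetime.

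Several other developments are close to ours. Relativization of bounded operators in QFT is studied in [7, 8]. The groupoid approach to curved spacetimes [9] uses the integral of [4], and relational versions of smeared fields appear in [10]. Toller [11] classified translation-covariant frames obeying the spectrum condition. Fewster and Loveridge [12] showed that relativizing bounded local observables against such frames weakens strict locality to almost locality. We show that the same spectrum condition is what makes pointlike fields integrable. Unbounded *scalar* integrands are treated in [13].

Our tools have established sources. The estimate for bounded pieces adapts the positive-form argument of [4], and the description of fields by energy bounds comes from Fredenhagen and Hertel [6]. Sec. 5 uses Hörmander's method for multiplying distributions [14], with the vector-valued wavefront sets of [15]. Conditions imposed one order at a time, as in Def. 5.1, occur in Dabrowski's duality theory for scalar distributions [16].

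## 2 Relativistic Quantum Frames

### 2.1 Frames with positive energy

Let $\mathsf E$ be a POVM on a measurable space $\Sigma$, acting on $\mathcal H_R$. We require only $\mathsf E(\Sigma)\le 1$, which includes the subnormalized frames of [12]. A frame is *sharp* if $\mathsf E$ is normalized and projection-valued. Inner products are antilinear in the first slot, and Hilbert spaces need not be separable. We write

$$
\mu_{\eta,\eta'}(X)=\langle\eta,\mathsf E(X)\eta'\rangle,\qquad \mu_\eta=\mu_{\eta,\eta},\qquad \mathsf E[g]=\int g\,d\mathsf E
$$

for bounded measurable $g$. Recall that $\|\mathsf E[g]\eta\|^2\le\int|g|^2d\mu_\eta$.

Until Sec. 5, system and frame have self-adjoint Hamiltonians $H_S,H_R\ge0$. The total Hamiltonian on $\mathcal H=\mathcal H_S\otimes\mathcal H_R$ is $H=H_S\otimes1+1\otimes H_R$. Their spectral projections for $[0,\lambda]$ are $P_\lambda$, $Q_\lambda$ and $\Pi_\lambda$, respectively. The vectors of bounded energy form the dense subspaces

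$$
\mathcal D_S=\bigcup_\lambda P_\lambda\mathcal H_S,\qquad \mathcal D_R=\bigcup_\lambda Q_\lambda\mathcal H_R,\qquad \mathcal D=\bigcup_\lambda\Pi_\lambda\mathcal H .
$$

The basic example is the *canonical frame* on $\mathbb R^d$ (cf. [11]). Let $V$ be the closed forward cone, which is a half-line when $d=1$. Take $\mathcal H_R=L^2(V)$, with translations acting as multiplication by $e^{ia\cdot k}$, and put

$$
\mathsf E(X)=W^*1_XW,\qquad (W\eta)(x)=(2\pi)^{-d/2}\int_V e^{-ik\cdot x}\eta(k)\,dk .
$$

### 2.2 Pointlike fields

**Definition 2.1.** A *pointlike field* on $\Sigma$ is a family of sesquilinear forms $f(x)$ on $\mathcal D_S$, with measurable matrix elements, such that each $f(x)$ is bounded on each $P_\lambda\mathcal H_S$. The bounded operator representing $f(x)(P_\lambda\,\cdot,P_\lambda\,\cdot)$ is denoted $f_\lambda(x)$. The adjoint field is $f^*(x)(\xi,\xi')=\overline{f(x)(\xi',\xi)}$, and $f$ is *Hermitian* if $f=f^*$.

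No restriction is placed on the growth of $\|f_\lambda(x)\|$ with $\lambda$. Wightman fields with polynomial energy bounds are of this type [6].

For the free scalar field in four dimensions, of any mass, the bounds are explicit. As a form, $\varphi(0)=a(u)+a^*(u)$ with $u=(2\pi)^{-3/2}(2\omega)^{-1/2}$. On $P_\lambda\mathcal H_S$ the annihilator acts as $a(u1_{\omega\le\lambda})$ and preserves this subspace. The standard estimate $\|a(g)\xi\|\le\|\omega^{-1/2}g\|\,\|H_S^{1/2}\xi\|$, together with $\|\omega^{-1/2}u1_{\omega\le\lambda}\|^2\le\lambda/4\pi^2$, gives $\|a(u)P_\lambda\|\le\lambda/2\pi$. Hence

$$
\|(:\!\varphi^n\!:)_\lambda\|\le(\lambda/\pi)^n . \tag{1}
$$

Each derivative costs a further factor $\lambda$. Summing (1) shows that the Wick exponentials $:\!e^{\alpha\varphi}\!:$ are pointlike fields too.

### 2.3 Symmetry and domination

A *symmetry* of the pair $(f,\mathsf E)$ consists of a bimeasurable bijection $\gamma$ of $\Sigma$ and unitaries $u_S,u_R$, mapping $\mathcal D_S,\mathcal D_R$ onto themselves, such that

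$$
f(\gamma x)(\xi,\xi')=f(x)(u_S^*\xi,u_S^*\xi'),\qquad \mathsf E(\gamma X)=u_R\mathsf E(X)u_R^* .
$$

**Definition 2.2.** The pair $(f,\mathsf E)$ is *stationary* if it has a symmetry $(\tau_t,e^{itH_S},e^{itH_R})$ for every $t\in\mathbb R$. It is *dominated* if for every $\lambda$ there is a measurable $w_\lambda(x)\ge\|f_\lambda(x)\|$ with $\int w_\lambda\,d\mu_\eta<\infty$ for all $\eta\in Q_\lambda\mathcal H_R$. We then put

$$
c_\lambda=\sup\Big\{\int w_\lambda\,d\mu_\eta:\ \eta\in Q_\lambda\mathcal H_R,\ \|\eta\|\le1\Big\}.
$$

Domination is automatic if $\sup_x\|f_\lambda(x)\|<\infty$ for every $\lambda$. In that case $c_\lambda$ can be taken no larger than this supremum.

## 3 Operator-Valued Integration

We keep the defining property used in [1, 4], written in polarized form. An operator $T$ represents $\int f\otimes d\mathsf E$ if

$$
\langle\xi\otimes\eta,\;T(\xi'\otimes\eta')\rangle=\int_\Sigma f(x)(\xi,\xi')\,d\mu_{\eta,\eta'}(x). \tag{2}
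$$

The symbol $\odot$ denotes the algebraic tensor product.

### 3.1 Dominated functions

We begin with functions whose values are bounded operators. This step needs no Hamiltonians.

**Proposition 3.1.** *Let $f:\Sigma\to B(\mathcal H_S)$ have measurable matrix elements. Suppose $\|f(x)\|\le w(x)$, where $w$ is measurable and $\int w\,d\mu_\eta<\infty$ for all $\eta\in\mathcal H_R$. Then $c=\sup_{\|\eta\|\le1}\int w\,d\mu_\eta$ is finite, and a unique bounded operator satisfies (2). Its norm is at most $c$.*

*Integration is completely positive. If $f$ and $\mathsf E$ take values in von Neumann algebras $\mathcal M_S$ and $\mathcal M_R$, the integral lies in $\mathcal M_S\bar\otimes\mathcal M_R$. For measurable maps $\alpha$ and normal unital completely positive maps $\psi$,*

$$
\int (f\circ\alpha)\otimes d\mathsf E=\int f\otimes d(\mathsf E\circ\alpha^{-1}),\qquad \int f\otimes d(\psi\circ\mathsf E)=(\mathrm{id}\otimes\psi)\int f\otimes d\mathsf E,
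$$

*whenever the right-hand integrand satisfies the hypothesis.*

*Proof.* See App. A. ∎

The argument in [1] infers boundedness of the integral from boundedness of its expectations in product states. This inference fails in general, so convergence of those expectations cannot replace our hypothesis.

To see this, take $\mathcal H_S=\mathcal H_R=\bigoplus_n\mathbb C^n$. Let $\Sigma$ be the disjoint union of the unit spheres of the $\mathbb C^n$, each with its invariant probability measure $dz$. On the $n$-th sphere put

$$
f(z)=\tfrac{n+1}{2}|\bar z\rangle\langle\bar z|,\qquad \mathsf E(dz)=n|z\rangle\langle z|\,dz .
$$

We have $\int|z\rangle\langle z|^{\otimes2}dz=(1+\mathrm{flip})/(n(n+1))$. Partial transposition shows that the $n$-th block of the integral is $\frac12(1+|\Phi_n\rangle\langle\Phi_n|)$, where $\Phi_n=\sum_i\varepsilon_i\otimes\varepsilon_i$ in the standard basis. Thus $f$ is positive and continuous, and every product state gives an integral in $[0,1]$. Yet the blocks have norms $(n+1)/2$, so no bounded operator satisfies (2).

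### 3.2 Integration of pointlike fields

We can now state the main result.

**Theorem 3.2.** *Let $H_S,H_R\ge0$, let $f$ be a pointlike field, and let $(f,\mathsf E)$ be stationary and dominated. There is a unique closed operator*

$$
T=\int_\Sigma f\otimes d\mathsf E
$$

*that has $\mathcal D_S\odot\mathcal D_R$ as a core and satisfies (2) there. It has the following properties.*

1. *$T^*=\int f^*\otimes d\mathsf E$. In particular, $T$ is self-adjoint if $f$ is Hermitian. It is positive if $f$ is positive.*
2. *$T$ is defined on $\Pi_\lambda\mathcal H$ and leaves it invariant, with $\|T\Pi_\lambda\|\le c_\lambda<\infty$. If $\sup_x\|f_\lambda(x)\|<\infty$, then $T\Pi_\lambda=\big(\int f_\lambda\otimes d\mathsf E\big)\Pi_\lambda$.*
3. *$T$ commutes with $u_S\otimes u_R$ for every symmetry of $(f,\mathsf E)$.*
4. *Let $f$ and $f^{(n)}$ be Hermitian and satisfy the hypotheses with the same $\tau_t$. If $\sup_x\|f^{(n)}_\lambda(x)-f_\lambda(x)\|\to0$ for every $\lambda$, then $\int f^{(n)}\otimes d\mathsf E\to T$ in the strong resolvent sense.*

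*Proof.* See App. B. ∎

For $H_S=H_R=0$ and $\tau_t=\mathrm{id}$, stationarity holds trivially and we recover the integral of Prop. 3.1. The existence theorems of [1] and [4] are thus the uniformly bounded case with trivial dynamics.

By part 2, all integrals preserve $\mathcal D$ and generate a $*$-algebra on it. Every symmetric element of this algebra is essentially self-adjoint, being an orthogonal sum of bounded operators. Products of relativized pointlike fields therefore need no renormalization. When each $f_\lambda$ is uniformly bounded, part 2 also transfers the transformation rules of Prop. 3.1 to $T$, one energy range at a time.

Part 4 shows that $T$ does not depend on a regulator. In particular, it is the limit of the integrals of the cut-off fields $f_n$.

### 3.3 The canonical clock

For the simplest frame the integral can be computed. The change of variables involved is the one familiar from crossed products with an observer's clock [17].

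**Proposition 3.3.** *Let $\mathsf E$ be the canonical frame on $\mathbb R$, and let $\mathcal H_S$ be separable. Let $f(t)=e^{itH_S}\phi\,e^{-itH_S}$ for a form $\phi$ bounded on each $P_\lambda\mathcal H_S$. There is a unitary*

$$
J:\mathcal H\to\int^\oplus_{\mathbb R_+}P_\lambda\mathcal H_S\,d\lambda\qquad\text{with}\qquad JHJ^*=\int^\oplus\lambda\,d\lambda,\qquad JTJ^*=\int^\oplus\phi_\lambda\,d\lambda .
$$

*Consequently $\|T\Pi_\lambda\|=\|\phi_\lambda\|$ for every $\lambda>0$ that is not an eigenvalue of $H_S$.*

*Proof.* See App. C. ∎

The bound in Thm. 3.2 is therefore attained, whatever the field.

## 4 Quantum Frames and Fields

### 4.1 Relativization on Minkowski spacetime

Let translations act on system and frame by

$$
U_S(a)=\int e^{ia\cdot p}P(dp),\qquad U_R(a)=\int e^{ia\cdot k}Q(dk),
$$

with both spectra in $V$. Let $\phi$ be a Hermitian form bounded on each $P_\lambda\mathcal H_S$, and put $f(x)=U_S(x)\phi\,U_S(x)^*$. Since $\|f_\lambda(x)\|=\|\phi_\lambda\|$, Thm. 3.2 gives the following.

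**Corollary 4.1.** *For every translation-covariant POVM on $\mathbb R^4$, the relativized field*

$$
\text{¥}(\phi)=\int U_S(x)\phi\,U_S(x)^*\otimes d\mathsf E(x)
$$

*is a translation-invariant self-adjoint operator, and $\|\text{¥}(\phi)\Pi_\lambda\|\le\|\phi_\lambda\|$.*

By (2), restriction to a frame state $\eta\in\mathcal D_R$ returns the smeared field $\int f\,d\mu_\eta$. The relational local observables of [1], now formed from pointlike fields, are thus restrictions of one invariant observable.

### 4.2 Frames on principal bundles

On a principal bundle $\pi$, the integrand of [1] is $f(b)=\hat\phi(\pi(b)).h_\sigma(b)$, where the group element $h_\sigma(b)$ relates $b$ to a local section $\sigma$. Suppose that $\hat\phi$ and $\mathsf E$ are covariant under a flow of bundle automorphisms preserving $\sigma$, with generators $H_S,H_R\ge0$. Suppose also that the structure group acts by unitaries commuting with $H_S$. Then the pair is stationary and $\|f_\lambda(b)\|=\|\hat\phi_\lambda(\pi(b))\|$. Thm. 3.2 applies as soon as this function is dominated.

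Lorentz boosts do not commute with $H_S$, and here the full notion of domination is needed. Let $\Sigma=G$ be the proper orthochronous Poincaré group, and put $f(g)=U_S(g)\phi\,U_S(g)^*$. If $\Lambda$ has rapidity $r$, the spectrum condition gives

$$
\|f_\lambda(x,\Lambda)\|\le\|\phi_{e^r\lambda}\| . \tag{3}
$$

For a scalar field the left side equals $\|\phi_\lambda\|$, so every covariant frame of positive energy is admissible.

There are also frames that admit every $\phi$. Take the left regular representation on $L^2(G)$ and Fourier transform in $x$. Fix a compact set $K$ with nonempty interior inside the open forward cone. The functions $\eta(k,\Lambda)$ supported where $\Lambda^{-1}k\in K$ form an invariant subspace $\mathcal H_R$. Compressing the canonical projection-valued measure on $G$ to it gives a covariant POVM.

On these supports, $k^0\ge\cosh r\cdot\min_{l\in K}(l^0-|\vec l\,|)$. So the energy is positive, and for $\eta\in Q_\lambda\mathcal H_R$ the rapidity is bounded on the support of $\mu_\eta$. By (3) the pair is dominated. For example, each component of the free stress-energy tensor along this frame's tetrad is a Poincaré-invariant self-adjoint operator.

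### 4.3 Vacuum fluctuations

Return to Sec. 4.1, and let $\Omega\in\mathcal H_S$ be a translation-invariant unit vector. The Källén–Lehmann measure of $\phi$ is defined by $\rho(\Delta)=\|P(\Delta)\phi_\lambda\Omega\|^2$ for $\Delta\subset\{p^0\le\lambda\}$. Write $e_p(x)=e^{ip\cdot x}$.

**Proposition 4.2.** *Let $\mathsf E$ be any POVM on $\mathbb R^4$, with no assumption of covariance or positive energy, and let $\eta\in\mathcal H_R$. A vector $T(\Omega\otimes\eta)$ satisfying (2) against $\mathcal D_S\odot\mathcal H_R$ exists if and only if*

$$
\int\|\mathsf E[e_p]\eta\|^2\,d\rho(p)<\infty, \tag{4}
$$

*and (4) is then its squared norm. For the frames of Cor. 4.1 and $\eta\in\mathcal D_R$,*

$$
\|\text{¥}(\phi)(\Omega\otimes\eta)\|^2\le\int\rho(k-V)\,\langle\eta,Q(dk)\eta\rangle, \tag{5}
$$

*with equality for the canonical frame.*

*Proof.* See App. C. ∎

For a sharp frame, $\mathsf E[e_p]$ is unitary and (4) equals $\rho(\mathbb R^4)\|\eta\|^2$. For a scalar field, $\rho$ is Lorentz invariant, so its total mass is infinite unless it is concentrated at $0$. The integral of the free field against a sharp frame is therefore undefined on every nonzero vector $\Omega\otimes\eta$. The ideal frame on $L^2(\mathbb R^4)$ is sharp and covariant, so the hypothesis $H_R\ge0$ cannot be dropped from Thm. 3.2.

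For the massless free field, $d\rho=d^3p/((2\pi)^3\,2|\vec p\,|)$. In the rest frame of $k$, with $M^2=k\cdot k$, the condition $p\in k-V$ reads $|\vec p\,|\le M/2$. Hence $\rho(k-V)=M^2/32\pi^2$, and for unit $\eta$ we get

$$
\operatorname{Var}_{\Omega\otimes\eta}\text{¥}(\varphi)\le\frac{\langle\eta,M_R^2\,\eta\rangle}{32\pi^2},
$$

where $M_R$ is the mass operator of the frame. The canonical frame attains this bound in every state of bounded energy.

## 5 QRFs and Curved Spacetimes

### 5.1 A criterion without symmetry

Let $\Sigma$ now be a smooth $d$-dimensional manifold with a smooth positive density. Let $\Gamma\subset T^*\Sigma\setminus0$ be closed and conic, with $\Gamma\cap-\Gamma=\emptyset$. On a time-oriented spacetime, $\Gamma$ consists of the future-directed causal covectors. On a principal bundle over it, we use their pull-backs.

Choose coordinates near each point and write $e_k(x)=e^{ik\cdot x}$. For a Hilbert-space-valued distribution $u$, a pair $(y,\ell)$ lies outside $\mathrm{WF}(u)$ if $\|u(\chi e_{-k})\|$ decays rapidly in a conic neighbourhood of $\ell$, for some test function with $\chi(y)\ne0$ [15].

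A *$\Gamma$-field* is a Hermitian operator-valued distribution $\phi$ on a dense domain $\mathcal D_S$ such that each vector-valued distribution $g\mapsto\phi(g)\xi$, $\xi\in\mathcal D_S$, has wavefront set in $\Gamma$. By Hermiticity its matrix elements have wavefront sets in $\Gamma\cap-\Gamma=\emptyset$. They are therefore smooth functions $f(x)(\xi,\xi')$. No energy bounds are assumed.

**Definition 5.1.** A vector $\eta\in\mathcal H_R$ is *$\Gamma$-regular* if, for every $(y,\ell)\in\Gamma$ and every $N$, there are a test function $\chi$ with $\chi(y)\neq0$ and a conic neighbourhood $C$ of $\ell$ such that

$$
\sup_{k\in C}|k|^N\,\|\mathsf E[\chi e_k]\eta\|<\infty .
$$

Both $\chi$ and $C$ may depend on $N$. In the covariant case $\mathsf E[e_k]$ removes momentum $k$ from the frame. Regularity thus says, locally, that the frame is very unlikely to supply a large momentum in $\Gamma$.

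**Theorem 5.2.** *Let $\mathsf E$ be a POVM on $\Sigma$ and let $\mu_\eta$ have compact support. The following are equivalent.*

1. *$\eta$ is $\Gamma$-regular.*
2. *For every $\Gamma$-field and every $\xi\in\mathcal D_S$, there is a vector $T(\xi\otimes\eta)$ satisfying (2) against $\mathcal D_S\odot\mathcal H_R$.*

*The vectors $\eta$ with these properties form a subspace $\mathcal D_R^\Gamma$. If it is dense, $\int f\otimes d\mathsf E$ is a symmetric operator on $\mathcal D_S\odot\mathcal D_R^\Gamma$ for every $\Gamma$-field.*

*Proof.* See App. D. ∎

In particular, regularity of such vectors does not depend on the coordinates chosen. For a sharp frame, $\|\mathsf E[\chi e_k]\eta\|$ is independent of $k$, so on a spacetime no nonzero vector is regular.

### 5.2 Hadamard fields and regular frames

Consider the Klein–Gordon field on a globally hyperbolic spacetime, in the Fock representation of a quasi-free Hadamard state $\Omega$. The Hadamard condition implies $\mathrm{WF}(\phi(\cdot)\Omega)\subset\Gamma$ [15, 18].

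Let $\mathcal D_S$ be the span of the vectors $\xi=\phi(g_1)\cdots\phi(g_n)\Omega$. Commuting $\phi(\cdot)$ to the right expresses $\phi(\cdot)\xi$ as $\phi(g_1)\cdots\phi(g_n)\phi(\cdot)\Omega$ plus smooth terms. The product in front is bounded on the one-particle space, so $\phi$ is a $\Gamma$-field.

Suitable frames exist near any point. Choose a chart centred there in which $\partial_0$ is future timelike, rescaled to contain $[-2\pi,2\pi]^d$. Choose a real $\theta\in C_c^\infty((-2\pi,2\pi)^d)$ with

$$
\sum_{j\in\mathbb Z^d}\theta(x+2\pi j)^2=(2\pi)^{-d}.
$$

The functions $\theta e_m$, $m\in\mathbb Z^d$, are orthonormal in $L^2(\mathbb R^d)$. Let $\mathcal H_R$ be the closed span of those with $m_0\le0$, and let $\mathsf E(X)$ be the compression of $1_X$ to it. Then

$$
\langle\theta e_{m'},\mathsf E[\chi e_k]\,\theta e_m\rangle=\int\theta^2\chi\,e^{i(k+m-m')\cdot x}\,d^dx .
$$

This decays rapidly in $|k+m-m'|$, which is at least $k_0-|m|$ because $m'_0\le0$. Near any direction in $\Gamma$ we have $k_0\ge c|k|$ for some $c>0$. Summing the squares over $m'$ shows that every basis vector is regular, so $\mathcal D_R^\Gamma$ is dense.

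The frame is also localizable at the chosen point. A normalized Fejér kernel has the form $|t_n|^2$ for a trigonometric polynomial $t_n$. Multiplying $t_n$ by a power of $e^{-ix^0}$ puts $\theta t_n$ in $\mathcal H_R$ without changing its distribution $\theta^2|t_n|^2$, which tends to $\delta_0$.

**Corollary 5.3.** *On any globally hyperbolic spacetime, the Klein–Gordon field in a quasi-free Hadamard representation has a densely defined symmetric integral against every frame with dense $\mathcal D_R^\Gamma$. This operator has self-adjoint extensions.*

*Proof.* Only the last claim remains. The parity of the particle number preserves the domain and, by (2), anticommutes with $T$. It therefore exchanges $\ker(T^*-i)$ and $\ker(T^*+i)$, so the deficiency indices agree. ∎

## 6 Summary and outlook

We have extended the operator-valued integral from bounded functions to pointlike quantum fields. For stationary, dominated pairs with positive energy, Hermitian fields integrate to self-adjoint operators with a common invariant domain and an optimal energy bound. Without symmetry, we have characterized the compactly localized frame states that make every $\Gamma$-field integrable. In both settings sharp frames fail, so the unsharpness of a frame is needed for relativized pointlike fields to exist.

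Several questions remain open. We have not proved essential self-adjointness without stationarity, even for the Klein–Gordon field. The necessity in Thm. 5.2 concerns the class of all $\Gamma$-fields, and a particular field may need less, as (4) illustrates. We have also not extended the normality and Fubini theorems of [4] or the almost-locality results of [12] to the unbounded operators constructed here.

## Appendix A: Proof of Prop. 3.1

The positive operators $W_n=\mathsf E[\min(w,n)]$ satisfy $\sup_n\|W_n^{1/2}\eta\|^2=\int w\,d\mu_\eta<\infty$ for each $\eta$. The uniform boundedness principle gives $c<\infty$.

Any two vectors of $\mathcal H_S\odot\mathcal H_R$ can be written as

$$
\Psi=\sum_{i=1}^n\xi_i\otimes\eta_i,\qquad \Psi'=\sum_{i=1}^n\xi_i\otimes\eta_{n+i},
$$

with the $\xi_i$ orthonormal. Put $\nu=\sum_{a=1}^{2n}\mu_{\eta_a}$. By Cauchy–Schwarz, each $\mu_{\eta_a,\eta_b}$ has a density $m_{ab}$ with respect to $\nu$. Testing against vectors with rational complex entries shows that the matrix $m(x)$ is positive semidefinite almost everywhere.

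The columns $v_a(x)\in\mathbb C^{2n}$ of $m(x)^{1/2}$ are measurable and satisfy $m_{ab}=\langle v_a,v_b\rangle$. In particular,

$$
\int w\,d|\mu_{\eta_a,\eta_b}|\le\int w\,\|v_a\|\|v_b\|\,d\nu<\infty .
$$

The right side of (2) therefore converges and defines a sesquilinear form $q$ on $\mathcal H_S\odot\mathcal H_R$. With $\tilde\Psi=\sum_i\xi_i\otimes v_i$ and $\tilde\Psi'=\sum_i\xi_i\otimes v_{n+i}$, it reads

$$
q(\Psi,\Psi')=\int\langle\tilde\Psi(x),(f(x)\otimes1)\tilde\Psi'(x)\rangle\,d\nu(x). \tag{6}
$$

Now $\int w\|\tilde\Psi\|^2d\nu=\sum_{i\le n}\int w\,d\mu_{\eta_i}\le c\|\Psi\|^2$, and likewise for $\Psi'$. Cauchy–Schwarz gives $|q(\Psi,\Psi')|\le c\|\Psi\|\|\Psi'\|$. This proves existence, uniqueness and the norm bound.

Formula (6) shows that positive functions have positive integrals. Applying this on $\mathbb C^r\otimes\mathcal H_S$ gives complete positivity.

If $f$ and $\mathsf E$ take values in $\mathcal M_S$ and $\mathcal M_R$, then (2) shows that the integral commutes with $\mathcal M_S'\otimes1$ and $1\otimes\mathcal M_R'$. It lies in $\mathcal M_S\bar\otimes\mathcal M_R$ by the commutation theorem $(\mathcal M_S'\bar\otimes\mathcal M_R')'=\mathcal M_S\bar\otimes\mathcal M_R$ [19, Thm. IV.5.9].

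The first transformation rule is the scalar change of variables in (2). For the second, decompose a normal frame state $\omega$ into vector states. This gives $\int w\,d(\omega\circ\mathsf E)\le c$ and extends (2) to $\omega$ by dominated convergence. Now use $\omega'\circ(\psi\circ\mathsf E)=(\omega'\circ\psi)\circ\mathsf E$ for vector states $\omega'$. It shows that $f$ satisfies the hypothesis for $\psi\circ\mathsf E$, and that both sides of the rule agree on product states. ∎

## Appendix B: Proof of Thm. 3.2

**Bounded pieces.** Apply Prop. 3.1 to $f_\lambda$ and the POVM $Q_\lambda\mathsf EQ_\lambda$. This gives $c_\lambda<\infty$ and an operator $A_\lambda$ with $\|A_\lambda\|\le c_\lambda$. Put $R_\lambda=P_\lambda\otimes Q_\lambda$. Then $A_\lambda=R_\lambda A_\lambda R_\lambda$, and $A_\lambda$ satisfies (2) when all four vectors have energy at most $\lambda$. Hence

$$
R_\lambda A_\kappa R_\lambda=A_\lambda\qquad(\kappa\ge\lambda). \tag{7}
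$$

**Conservation of energy.** For a symmetry $(\gamma,u_S,u_R)$ we have $\mu_{u_R^*\eta,u_R^*\eta'}(X)=\mu_{\eta,\eta'}(\gamma X)$. Substituting $y=\gamma x$ gives

$$
\int f(x)(u_S^*\xi,u_S^*\xi')\,d\mu_{u_R^*\eta,u_R^*\eta'}(x)=\int f(y)(\xi,\xi')\,d\mu_{\eta,\eta'}(y). \tag{8}
$$

Time translations commute with $P_\lambda$ and $Q_\lambda$. So (8) shows that $A_\lambda$ commutes with every $e^{itH}$, and therefore with all spectral projections of $H$.

**Gluing.** Since both Hamiltonians are positive,

$$
\Pi_\lambda\le R_\lambda\le\Pi_{2\lambda}. \tag{9}
$$

For $\kappa\ge\lambda$, relations (7) and (9) give

$$
A_\kappa\Pi_\lambda=\Pi_\lambda A_\kappa\Pi_\lambda=\Pi_\lambda A_\lambda\Pi_\lambda=A_\lambda\Pi_\lambda .
$$

Thus $T_0\Psi=A_\lambda\Psi$ for $\Psi\in\Pi_\lambda\mathcal H$ defines an operator on $\mathcal D$.

The space $\mathcal D$ is the algebraic sum of the orthogonal subspaces $(\Pi_n-\Pi_{n-1})\mathcal H$, $n\ge0$, with $\Pi_{-1}=0$. On each of them $T_0$ restricts to a bounded operator $T_n$. Its closure is therefore $T=\bigoplus_nT_n$ on the maximal domain, and $T^*=\bigoplus_nT_n^*$.

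**Core and uniqueness.** By (9), $P_\lambda\mathcal H_S\odot Q_\lambda\mathcal H_R\subset\Pi_{2\lambda}\mathcal H$. There $T$ agrees with $A_{2\lambda}$, which proves (2).

Also by (9), every vector of $\Pi_\lambda\mathcal H$ is a norm limit of vectors in $P_\lambda\mathcal H_S\odot Q_\lambda\mathcal H_R$. The convergence holds in graph norm, because $T$ is bounded on $\Pi_{2\lambda}\mathcal H$. Since $\mathcal D$ is a core, so is $\mathcal D_S\odot\mathcal D_R$. Equation (2) determines $T$ on this core, which gives uniqueness.

**Properties.** Replacing $f$ by $f^*$ replaces each $A_\lambda$ by $A_\lambda^*$, and positive $f$ gives positive $A_\lambda$. This proves part 1.

The bound in part 2 holds by construction. If $f_\lambda$ is uniformly bounded, put $B_\lambda=\int f_\lambda\otimes d\mathsf E$. The substitution in (8) shows that it commutes with $e^{itH}$, and (2) gives $R_\lambda B_\lambda R_\lambda=A_\lambda$. So $B_\lambda\Pi_\lambda=\Pi_\lambda B_\lambda\Pi_\lambda=T\Pi_\lambda$.

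For part 3, put $u=u_S\otimes u_R$. The operator $uTu^*$ is closed, has the same core as $T$, and satisfies (2) by (8). It equals $T$ by uniqueness.

For part 4, apply the bound of part 2 to $f^{(n)}-f$ with a constant majorant. The integrals then converge pointwise on their common core $\mathcal D$. For self-adjoint operators this implies strong resolvent convergence [20, Thm. VIII.25]. ∎

## Appendix C: Proofs of Props. 3.3 and 4.2

**Prop. 3.3.** Identify $\mathcal H$ with $L^2(\mathbb R_+,\mathcal H_S)\subset L^2(\mathbb R,\mathcal H_S)$. Let $\mathcal F$ be the Fourier transform extending $1\otimes W$, and put $J=\mathcal F^{-1}e^{-itH_S}\mathcal F$. In a spectral representation of $H_S$ with variable $s$,

$$
(J\Psi)(\lambda,s)=\Psi(\lambda-s,s).
$$

Thus $J$ maps $\mathcal H$ onto the functions with $\Phi(\lambda)\in P_\lambda\mathcal H_S$, and it turns $H$ into multiplication by $\lambda$.

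For $\Psi,\Psi'\in P_\kappa\mathcal H_S\odot\mathcal D_R$, equation (2) and Plancherel's theorem give

$$
\langle\Psi,T\Psi'\rangle=\int\big\langle e^{-itH_S}\mathcal F\Psi(t),\,\phi_\kappa\,e^{-itH_S}\mathcal F\Psi'(t)\big\rangle\,dt=\int\langle J\Psi(\lambda),\phi_\kappa J\Psi'(\lambda)\rangle\,d\lambda .
$$

Both vectors in the last integrand lie in $P_{\min(\kappa,\lambda)}\mathcal H_S$, so $\phi_\kappa$ may be replaced by $\phi_\lambda$. The operator $J^*\big(\int^\oplus\phi_\lambda\,d\lambda\big)J$ has $\mathcal D_S\odot\mathcal D_R$ as a core, by the argument in App. B. Hence it equals $T$.

Since $\|\phi_\kappa\|$ increases with $\kappa$, we get $\|T\Pi_\lambda\|=\sup_{\kappa<\lambda}\|\phi_\kappa\|$. If $\lambda$ is not an eigenvalue, then $P_\kappa\to P_\lambda$ strongly as $\kappa\uparrow\lambda$, and the supremum is $\|\phi_\lambda\|$. ∎

**Prop. 4.2.** Put $B_\lambda=\int f_\lambda\otimes d\mathsf E$ and $v=\phi_\lambda\Omega$, so that $f_\lambda(x)\Omega=U_S(x)v$. Let $\rho_\lambda$ be the restriction of $\rho$ to $\{p^0\le\lambda\}$. The cyclic subspace of $v$ is $L^2(\rho_\lambda)$, with $U_S(x)v$ represented by $p\mapsto e^{ip\cdot x}$. For $\xi$ in this subspace, Fubini's theorem gives

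$$
\langle\xi\otimes\eta',B_\lambda(\Omega\otimes\eta)\rangle=\int\overline{\xi(p)}\,\langle\eta',\mathsf E[e_p]\eta\rangle\,d\rho_\lambda(p).
$$

For $\xi$ orthogonal to it, the left side vanishes. So $B_\lambda(\Omega\otimes\eta)$ is the function $p\mapsto\mathsf E[e_p]\eta$ in $L^2(\rho_\lambda;\mathcal H_R)$.

A vector satisfies (2) exactly when its projection by $P_\lambda\otimes1$ is $B_\lambda(\Omega\otimes\eta)$ for all $\lambda$. These projections are mutually consistent, so such a vector exists exactly when their norms are bounded. Monotone convergence gives (4) and the formula for the norm.

For a covariant frame, $U_R(a)\mathsf E[e_p]U_R(a)^*=e^{-ip\cdot a}\mathsf E[e_p]$. Hence $Q(\Delta)\mathsf E[e_p]=\mathsf E[e_p]Q(\Delta+p)$. Taking $\Delta=V$ gives

$$
\|\mathsf E[e_p]\eta\|\le\|Q(V+p)\eta\| .
$$

For the canonical frame, $(\mathsf E[e_p]\eta)(k)=\eta(k+p)$ on $V$, so equality holds. Inserting this into (4) and exchanging the integrals yields (5). ∎

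## Appendix D: Proof of Thm. 5.2

We use the localization argument of [14, Lemma 8.1.1]. Suppose $u$ is a vector-valued distribution and $\|u(\chi e_k)\|=O(|k|^{-N})$ in an open cone. Then, for any test function $\psi$, the same estimate holds for $u(\psi\chi e_k)$ in every closed subcone. Indeed,

$$
u(\psi\chi e_k)=(2\pi)^{-d}\int\hat\psi(l)\,u(\chi e_{k+l})\,dl .
$$

For small $\epsilon$, the region $|l|\le\epsilon|k|$ is controlled by the hypothesis. The rest is controlled by the rapid decay of $\hat\psi$ and the polynomial growth of $u(\chi e_k)$. The estimate therefore passes to every cutoff supported where $\chi\ne0$.

**1 implies 2.** Put $u(g)=\phi(g)\xi$ and $v(g)=\mathsf E[g]\eta$, and fix $y\in\Sigma$. Near $y$ the distribution $u$ has some finite order $M$. So $\|u(\chi e_{-k})\|=O(|k|^M)$ for all cutoffs supported there, while $\|v(\chi e_k)\|$ is bounded.

Near a direction outside $\Gamma_y$, the first quantity decays rapidly for a suitable cutoff. Near a direction in $\Gamma_y$, regularity makes the second $O(|k|^{-M-d-1})$. By localization and compactness of the unit sphere, $y$ has a neighbourhood $O$ such that

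$$
\|u(\chi e_{-k})\|\,\|v(\chi'e_k)\|=O(|k|^{-d-1})\qquad\text{for all }\chi,\chi'\in C_c^\infty(O). \tag{10}
$$

Cover the support of $\mu_\eta$ by finitely many such sets $O_j$. Choose $\chi_j,\chi_j'\in C_c^\infty(O_j)$ with $\sum_j\chi_j=1$ on that support and $\chi_j'=1$ on $\operatorname{supp}\chi_j$. Write the density on $O_j$ as $\delta_j\,d^dx$. By (10), the Bochner integrals in

$$
\Phi=\sum_j(2\pi)^{-d}\int u(\delta_j^{-1}\chi_je_{-k})\otimes v(\chi_j'e_k)\,d^dk
$$

converge. For $\xi'\in\mathcal D_S$, the function $\langle\xi',u(\delta_j^{-1}\chi_je_{-k})\rangle$ is the Fourier transform of the test function $\chi_jf(\cdot)(\xi',\xi)$. Fubini's theorem and Fourier inversion give

$$
\langle\xi'\otimes\eta',\Phi\rangle=\sum_j\int\chi_j(x)\,f(x)(\xi',\xi)\,d\mu_{\eta',\eta}(x).
$$

Since $\mu_{\eta',\eta}\ll\mu_\eta$, this is (2).

**2 implies 1.** Suppose regularity fails at $(y,\ell)\in\Gamma$ for some integer $N\geq0$. Choose cutoffs $\chi_n$ with $\chi_n(y)\ne0$, supported in coordinate balls that shrink to $y$. The function $\|\mathsf E[\chi_ne_k]\eta\|$ is bounded in $k$, so the failure occurs at arbitrarily large $|k|$. We can therefore choose $k_n$ with

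$$
\frac{k_n}{|k_n|}\to\frac{\ell}{|\ell|},\qquad |k_n|\ge1+2^n\|\chi_n\|_{C^n},\qquad \|\mathsf E[g_n]\eta\|\ge1,
$$

where $g_n=|k_n|^N\chi_ne_{k_n}$.

Let $\mathcal H_S$ have an orthonormal basis $\varepsilon_0,\varepsilon_1,\dots$, and let $\mathcal D_S$ be its algebraic span. Define

$$
\phi(\psi)\varepsilon_0=\sum_{n\ge1}\Big(\int\psi g_n\Big)\varepsilon_n,\qquad \phi(\psi)\varepsilon_n=\Big(\int\psi\bar g_n\Big)\varepsilon_0\quad(n\ge1).
$$

We check that this is a $\Gamma$-field. It is Hermitian, and $\phi(\cdot)\varepsilon_n$ is smooth for $n\ge1$. For $n\ge r$, integrating by parts $r$ times gives

$$
\Big|\int\psi e_{-k}\,g_n\Big|\le C_r\|\psi\|_{C^r}\,2^{-n}\,|k_n|^{N+1}\,|k_n-k|^{-r}, \tag{11}
$$

with the norm of $\psi$ taken on a fixed coordinate ball. Taking $k=0$ and $r=N+1$ shows that $\phi(\cdot)\varepsilon_0$ is a vector-valued distribution. It is smooth away from $y$, where the sum is locally finite.

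If $k$ lies in a closed cone not containing $\ell$, then $|k_n-k|\ge c(|k_n|+|k|)$ for all large $n$. Taking $r=N+1+s$ bounds (11) by a constant times $2^{-n}|k|^{-s}$, for arbitrary $s$. The finitely many remaining terms are smooth. So the wavefront set of $\phi(\cdot)\varepsilon_0$ lies in the ray through $(y,\ell)$, and hence in $\Gamma$.

For this field, $f(x)(\varepsilon_n,\varepsilon_0)=g_n(x)$. A vector $T(\varepsilon_0\otimes\eta)$ satisfying (2) would have component $\mathsf E[g_n]\eta$ along each $\varepsilon_n$ with $n\ge1$. All these components have norm at least $1$, which is impossible.

Finally, condition 2 and compactness of the support are preserved under linear combinations of frame vectors. The vector in condition 2 is unique and depends bilinearly on $(\xi,\eta)$, so it defines an operator on $\mathcal D_S\odot\mathcal D_R^\Gamma$. This operator is symmetric by (2), because $f$ is Hermitian. ∎
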